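\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Precession of a Solitonic Vortex beyond Logarithmic Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vortex that crosses an elongated Bose-Einstein condensate at a tilt precesses about the long axis. Existing predictions for its frequency rest on a spinning-top analogy or on a local approximation to the vortex energy. We obtain the full nonlocal energy of a planar vortex crossing a Thomas-Fermi cylinder, and from it the precession frequency at any tilt, including the constant that accompanies the large logarithm. No parameter is fitted, and the known critical rotation frequency of an axial vortex is recovered as a limit. At logarithmic order we prove that every rigidly moving line with both ends on the surface is the global energy minimum at its momentum and angular momentum. Finally, we show that weak axial confinement drives a centered vortex away from the center once its tilt exceeds $63^\circ$, and we find the radial asymmetry at which precession switches from the long axis to the tight one.
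\end{abstract}

\maketitle

\section{Introduction}

The motion of a quantized vortex in a trapped Bose-Einstein condensate (BEC) is set by its curvature, by the density gradient and by the flow it induces far from its core \cite{Fetter09}. In nearly spherical traps a straight vortex slowly changes its orientation \cite{Svidzinsky00,Haljan01}, while in elongated traps vortices bend into U and S shapes \cite{Rosenbusch02,Aftalion03}. As its angular momentum is reduced, the S vortex turns into a solitonic vortex \cite{Komineas05}, a short transverse line that has been observed in both Fermi and Bose gases \cite{Brand02,Ku14,Donadello14}.

Bisset {\it et al.}~\cite{Bisset17} observed solitonic vortices precessing about the long ($x$) axis of a cigar-shaped BEC and traced the motion to a tilt $\theta$ out of the radial plane. Treating the vortex as a spinning top, they predicted the frequency
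\begin{equation}
\frac{\Omega_{\rm top}}{\omega_\perp}=\frac{A_E}{A_L}\,\frac{2\ln(2\tilde\mu)}{3\tilde\mu}\,\frac{\sin\theta}{\cos^3\theta}.
\label{top}
\end{equation}
Here $\omega_\perp$ is the radial trap frequency, $\tilde\mu=\mu/\hbar\omega_\perp$ is the scaled chemical potential, and $A_E$ and $A_L$ are factors close to one taken from solutions of the Gross-Pitaevskii equation (GPE). The slope of Eq.~(\ref{top}) was about 27\% below that of their simulations.

The closest systematic theory is the local induction approximation \cite{Svidzinsky00,Aftalion01}, which keeps only terms proportional to $\Lambda=\ln(2\tilde\mu)$. Within it, Ruban \cite{Ruban16a} reduced the rigidly moving lines of a cylindrical condensate to quadratures. His solutions imply $\Omega/\omega_\perp=\Lambda\sin\theta/\tilde\mu$; their stability was not examined. However, $\Lambda$ is only 3 to 4 in Ref.~\cite{Bisset17}, so an undetermined constant next to it is a substantial uncertainty. That constant depends on the flow throughout the condensate. It is known for a vortex along the axis \cite{Lundh97}, and it has been approximated by adding up two-dimensional slices \cite{Modugno03} or with a trial phase for a straight transverse line \cite{Gomez23}. The nonlocal energy of a general line is available for a Gaussian density \cite{Ruban16b}.

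In this work we determine the constant for a tilted vortex on the parabolic Thomas-Fermi (TF) profile. Our main result is
\begin{equation}
\frac{\Omega}{\omega_\perp}=\frac{\sin\theta}{\tilde\mu}\Big[\ln(2\tilde\mu)+C(\theta)+O(1/\Lambda)\Big],
\label{main}
\end{equation}
where $\theta$ is the tilt at the center of the line. The function $C$ is given for every tilt by Eq.~(\ref{C}) below, and
\begin{equation}
C(\theta)=-0.61+0.26\sin^2\theta+O(\theta^4).
\label{Cvalue}
\end{equation}
We also prove that Ruban's surface-to-surface solutions are global constrained energy minima. We then treat weak axial confinement and radial asymmetry, the latter being a question left open in Ref.~\cite{Bisset17}.

Section \ref{Sec:local} recalls the logarithmic theory, and Sec.~\ref{Sec:nonlocal} derives Eq.~(\ref{main}) by asymptotic matching. In Sec.~\ref{Sec:freq} we evaluate $C$ and compare with published results. Section \ref{Sec:stab} contains the stability proof, Sec.~\ref{Sec:traps} deals with more realistic traps, and Sec.~\ref{Sec:conc} concludes.

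\section{Formalism}

\subsection{Logarithmic order}\label{Sec:local}

We first neglect the axial confinement. Our units are $\hbar=m=R_\perp=n_0=1$, where $R_\perp$ is the TF radius and $n_0$ the peak density. The unit of frequency is then $\omega_\perp/2\tilde\mu$, and the central healing length is $\xi=\hbar/\sqrt{2m\mu}=1/2\tilde\mu$, so $\Lambda=\ln(1/\xi)$. The density is
\begin{equation}
\rho=1-r^2,\qquad r^2=y^2+z^2 .
\end{equation}
The azimuth $\varphi$ is measured from the $z$ axis, in the left-handed sense about $\hat x$.

A vortex line with arc length $s$ has energy $E\simeq\pi\Lambda e$, axial angular momentum $L=\pi\ell/2$ and axial canonical momentum $P=\pi p/2$, where \cite{Aftalion01,Ruban16a}
\begin{equation}
e=\int\rho\,ds,\quad \ell=\int\rho^2dx,\quad p=\int\rho^2d\varphi .
\label{elp}
\end{equation}
The expressions for $L$ and $P$ follow from counting phase windings, with $\int_r^1\rho\,r\,dr=\rho^2/4$, and involve no logarithmic approximation. The integral $p$ jumps by $2\pi$ when the line crosses the axis, and it is conserved modulo $2\pi$.

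A line that rotates at frequency $\Omega$ and translates at speed $v$ makes $e-w\ell-up$ stationary, with $w=\Omega/2\Lambda$ and $u=v/2\Lambda$. The coordinates $x$ and $\varphi$ are cyclic, and their first integrals vanish if the line reaches $\rho=0$. This gives Ruban's equations \cite{Ruban16a},
\begin{equation}
\frac{dx}{ds}=w\rho,\qquad r\frac{d\varphi}{ds}=\frac{u\rho}{r}.
\label{first}
\end{equation}
We label the solutions by their smallest distance $r_0$ from the axis and their tilt $\theta$ at that point. With $\rho_0=1-r_0^2$,
\begin{equation}
w=\frac{\sin\theta}{\rho_0},\qquad u=\frac{r_0\cos\theta}{\rho_0}.
\label{wu}
\end{equation}
Up to reflections, $0\le r_0<1$ and $0\le\theta\le\pi/2$. We exclude the corner $(0,\pi/2)$, which is the infinite axial vortex. The precessing solitonic vortex has $r_0=0$. It is the planar curve $x=\eta(z)$ with
\begin{equation}
\eta'(z)=\frac{w\rho}{\sqrt{1-w^2\rho^2}},\qquad w=\sin\theta .
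\label{shape}
\end{equation}

\subsection{Nonlocal theory}\label{Sec:nonlocal}

Consider a vortex $x=\eta(z)$ in the plane $y=0$, with $\eta$ odd. Outside the core, its phase $S$ obeys $\nabla\cdot(\rho\nabla S)=0$ up to corrections that vanish as a power of $\xi$. The stationary GPE in the rotating frame is compatible with the symmetry $\psi(x,-y,z)=\psi^*(x,y,z)$, so we take $\psi$ real on the plane. The phase is then known there exactly:
\begin{equation}
S(x,0^+,z)=\pi\,\Theta\big(\eta(z)-x\big),
\label{step}
\end{equation}
where $\Theta$ is the step function. Finding the flow is therefore a Dirichlet problem in a half cylinder.

Let $f_j(y,z)$ be the solutions of
\begin{equation}
-\nabla\cdot(\rho\nabla f_j)=\lambda_j\rho f_j
\label{eig}
\end{equation}
that are odd in $y$ and regular at $r=1$, with $\int\rho f_j^2=1$ over the whole disk. Define
\begin{align}
q_j(z)&=\rho\,\partial_yf_j\big|_{y=0},\nonumber\\
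K_\tau(z,z')&=\sum_je^{-\lambda_j\tau}q_j(z)q_j(z').
\label{K}
\end{align}
With $g_\tau(x)=e^{-x^2/4\tau}/\sqrt{4\pi\tau}$, the Dirichlet Green function of the half cylinder is
\[
2\int_0^\infty\! d\tau\,g_\tau(x-x')\sum_je^{-\lambda_j\tau}f_j(y,z)f_j(y',z').
\]
By Green's identity, the flow energy of one half is a quadratic form in the boundary phase. Since a constant phase costs no energy, the form can be written as $\frac14\iint M\,(S-S')^2$. The kernel $M$ is $\rho\rho'\partial_y\partial_{y'}$ applied to the Green function, and primes refer to a second point of the plane. Thus $M=2\int d\tau\,g_\tau K_\tau$.

For the step (\ref{step}), the integral of $(S-S')^2$ over $x$ at fixed $x-x'$ is $\pi^2|x-x'-d|$, where $d=\eta(z)-\eta(z')$. Adding the two halves gives
\begin{align}
E[\eta]&=\pi^2\int_{\tau_0}^\infty\! d\tau\iint dz\,dz'\,K_\tau(z,z')\,h_\tau(d),\label{E}\\
h_\tau(d)&=\int g_\tau(x)|x-d|\,dx,\quad h_\tau'(d)=\erf\frac{d}{2\sqrt\tau}.\nonumber
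\end{align}
We have cut off the logarithmic core divergence at $\tau_0$.

This cutoff is local and isotropic in the plane. On the scale on which it acts, the line is straight and the density is uniform. As $\xi\to0$, it can therefore differ from the true GPE core only by an energy per unit length that is the same as in a uniform gas, and one uniform-gas result fixes $\tau_0$. We use the long-wavelength Kelvin frequency of the GPE \cite{Roberts03},
\begin{equation}
\omega_k=\frac{k^2}{2}\Big[\ln\frac{2}{ka}-\gamma_E\Big],\qquad a=1.1265\,\xi ,
\end{equation}
where $\gamma_E$ is Euler's constant. In a uniform gas $K_\tau=e^{-(z-z')^2/4\tau}/8\pi\tau^2$. For a small sinusoidal displacement, Eq.~(\ref{E}) then gives the excess energy $\pi\omega_k\int\eta^2dz$ with
\[
\omega_k=\frac14\int_{\tau_0}^\infty\!\frac{1-e^{-k^2\tau}}{\tau^2}d\tau\simeq\frac{k^2}{4}\big[1-\gamma_E-\ln(k^2\tau_0)\big].
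\]
Equating the two expressions yields
\begin{equation}
\tau_0=\tfrac14e^{1+\gamma_E}a^2,\qquad -\tfrac12\ln\tau_0=\Lambda-0.215 .
\label{tau0}
\end{equation}
Away from the axis, $\xi$ is to be replaced by its local value.

A precessing vortex satisfies $\delta E/\delta\eta=\Omega\,\delta L/\delta\eta$. We integrate this equation over $0<z<1$, which amounts to shifting the upper half of the line along $x$. By Eq.~(\ref{elp}), $L$ changes by $\pi/2$ per unit shift. In Eq.~(\ref{E}), only pairs of points on opposite sides of the axis contribute. Hence
\begin{equation}
\Omega=4\pi\!\int_{\tau_0}^\infty\!\! d\tau\!\int_0^1\!\!dz\!\int_{-1}^0\!\!dz'\,K_\tau(z,z')\erf\frac{d}{2\sqrt\tau}.
\label{sum}
\end{equation}
This relation holds to all orders in $1/\Lambda$. At $\tau\sim\tau_0$ both points lie near the axis, so only the central value of $\tau_0$ enters. The poorly defined ends of the core play no role.

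Write Eq.~(\ref{sum}) as $\Omega=\sin\theta\int_{\tau_0}^\infty\Phi\,d\tau/\tau$, with
\begin{equation}
\Phi(\tau)=\frac{4\pi\tau}{\sin\theta}\int_0^1\!\!dz\!\int_{-1}^0\!\!dz'\,K_\tau\erf\frac{d}{2\sqrt\tau}.
\label{Phi}
\end{equation}
For small $\tau$ we may use the uniform kernel and $d=(z-z')\tan\theta$. The identity
\[
\int_0^\infty2\zeta e^{-\zeta^2}\erf(\zeta\tan\theta)\,d\zeta=\sin\theta
\]
then gives $\Phi=1+O(\tau)$. For large $\tau$, $\Phi$ decays exponentially. It follows that $\Omega=2(\Lambda+C)\sin\theta$, where
\begin{multline}
C=-0.215+\frac12\Big[\ln\tau_1+\int_0^{\tau_1}\frac{\Phi-1}{\tau}d\tau\\
+\int_{\tau_1}^\infty\frac{\Phi}{\tau}d\tau\Big]
\label{C}
\end{multline}
is independent of the arbitrary point $\tau_1$.

Finally, Eq.~(\ref{E}) equals $\pi\Lambda e$ plus a functional that stays finite as $\xi\to0$. The true shape therefore differs by $O(1/\Lambda)$ from the shape (\ref{shape}) with the same central tilt. Evaluating Eq.~(\ref{C}) on the latter defines $C(\theta)$, and restoring units gives Eq.~(\ref{main}).

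\section{Results}

\subsection{Precession Frequency}\label{Sec:freq}

For small $w=\sin\theta$, Eq.~(\ref{shape}) gives $\eta=w\eta_1+w^3\eta_3+\dots$, with
\[
\eta_1=z-\frac{z^3}{3},\qquad\eta_3=\frac12\Big(z-z^3+\frac{3z^5}{5}-\frac{z^7}{7}\Big).
\]
Let $d_i=\eta_i(z)-\eta_i(z')$ and
\[
[F]_j=\int_0^1dz\int_{-1}^0dz'\,q_j(z)q_j(z')F(z,z').
\]
Expanding the error function gives $\Phi=\Phi_0+w^2\Phi_2+\dots$, where
\begin{align}
\Phi_0&=4\sqrt{\pi\tau}\sum_je^{-\lambda_j\tau}[d_1]_j,\nonumber\\
\Phi_2&=4\sqrt{\pi\tau}\sum_je^{-\lambda_j\tau}\Big([d_3]_j-\frac{[d_1^3]_j}{12\tau}\Big).
\label{modes}
\end{align}
In the opposite limit $\theta\to\pi/2$, the line develops an infinitely long axial section. The error function tends to one, and $\Phi$ tends to $\Phi_{\rm ax}=4\pi\tau\sum_je^{-\lambda_j\tau}[1]_j$.

As in an Ewald summation, we use these sums for $\tau>\tau_1$ and a short-distance expansion for $\tau<\tau_1$. Substituting $f=r^\nu\sin(\nu\varphi)\sum_ic_ir^{2i}$ in Eq.~(\ref{eig}) gives
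\begin{multline}
4(i+1)(i+\nu+1)c_{i+1}\\
=[4i(i+\nu+1)+2\nu-\lambda]c_i+\lambda c_{i-1},
\label{rec}
\end{multline}
with $c_{-1}=0$. Regularity at $r=1$ requires $c_{i+1}/c_i\to0$, which determines $\lambda$ through a rapidly converging continued fraction. The lowest mode, for example, has $c_i\propto1$, $-0.4435$, $0.0750$, $-0.0068$, $0.0004$. All brackets reduce to integrals of powers of $z$. Table \ref{Tab} lists the results, which were obtained by hand.

\begin{table}
\caption{The seven lowest modes of Eq.~(\ref{eig}) and their weights.}
\label{Tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\nu$&$\lambda_j$&$[1]_j$&$[d_1]_j$&$[d_3]_j$&$[d_1^3]_j$\\ \hline
1&5.548&2.212&1.402&0.600&0.865\\
2&13.93&$-2.994$&$-2.564$&$-1.057$&$-2.254$\\
3&24.89&3.68&3.58&1.44&3.75\\
1&34.86&6.18&2.15&1.05&0.31\\
4&38.31&$-4.31$&$-4.50$&$-1.77$&$-5.23$\\
2&53.6&$-7.5$&$-4.1$&$-1.9$&$-1.3$\\
5&54.1&4.9&5.3&2.1&6.7
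\end{tabular}
\end{ruledtabular}
\end{table}

For small $\tau$, note that $\sqrt\rho f_j$ is an eigenfunction of $-\nabla^2+U$, with $U=\nabla^2\sqrt\rho/\sqrt\rho=-2-3r^2+O(r^4)$. The heat kernel of a quadratic potential (Mehler's formula) gives, for $z,z'=O(\sqrt\tau)$,
\begin{multline}
K_\tau=\sqrt{\rho\rho'}\,\frac{e^{2\tau-(z-z')^2/4\tau}}{8\pi\tau^2}\\
\times\big[1+\tau(z^2+zz'+z'^2)+4\tau^2+O(\tau^3)\big].
\end{multline}
Gaussian integration in Eq.~(\ref{Phi}) yields, up to $O(\tau^3)$,
\begin{gather}
\Phi_0=1-\tau+\tfrac{25}{6}\tau^2,\qquad\Phi_2=\tfrac53\tau-\tfrac{13}{3}\tau^2,\nonumber\\
\Phi_{\rm ax}=1+\tfrac23\tau+4\tau^2 .
\label{series}
\end{gather}

We choose $\tau_1=0.1$. The two integrals in Eq.~(\ref{C}) are $-0.079$ and $1.583$ for $\Phi_0$, so $C(0)=-0.614$. The corresponding integrals of $\Phi_2/\tau$ are $0.145$ and $0.368$, so the coefficient of $\sin^2\theta$ is $0.257$. This gives Eq.~(\ref{Cvalue}). For $\Phi_{\rm ax}$ the integrals are $0.087$ and $2.394$, so $C(\pi/2)=-0.125$.

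There are two checks on these numbers. First, at $\tau_1$ the series (\ref{series}) give $(\Phi_0,\Phi_2,\Phi_{\rm ax})=(0.94,0.12,1.11)$, while the mode sums give $(0.98,0.12,1.15)$. A remainder proportional to $\tau^3$ shifts $C$ by one sixth of this mismatch, so we estimate the error as $0.01$.

Second, as $\theta\to\pi/2$ the frequency must approach the ratio of energy to angular momentum of an axial vortex. This is the known critical frequency $\Omega_c=2\ln(0.888/\xi)$ \cite{Lundh97}, which requires $C(\pi/2)=\ln0.888=-0.119$. Our value agrees within the estimated error, and this tests both the modes and the cutoff (\ref{tau0}). A theory that gives each element of the line the energy of an axial vortex \cite{Modugno03} would apply this limiting value at all tilts. At small tilt it would overestimate $C$ by $0.49$.

We now compare with the simulations of Ref.~\cite{Bisset17}, which have $\tilde\mu=9.72$. There the frequency was found to remain nearly linear in $\theta$ up to about $0.6$. Equations (\ref{main}) and (\ref{Cvalue}) account for this, because the growth of $C$ cancels most of the curvature of $\sin\theta$:
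\begin{equation}
\Omega\propto\theta\,(1-0.06\,\theta^2+\dots).
\end{equation}
The corresponding coefficient is $-1/6$ at logarithmic order and $+4/3$ in Eq.~(\ref{top}).

The test of the absolute value is less sharp. For $\theta=0.22$ and $\omega_\perp/2\pi=92$~Hz, the simulated frequency is $5.5$~Hz. The linearized top model gives $3.9$~Hz with its two numerical factors, and Eq.~(\ref{main}) gives $4.9$~Hz with none. The leading logarithm alone gives $6.1$~Hz. At this modest $\tilde\mu$ the two orders thus bracket the simulation, each missing it by 11\%. This is comparable to the neglected relative corrections $1/\Lambda^2$ and $(\Omega_c/\omega_\perp)^2$, both about $0.1$, whose coefficients we have not calculated. What Eq.~(\ref{main}) gains is a relative error of order $1/\Lambda^2$ as $\tilde\mu$ grows, in place of $1/\Lambda$ for local induction and order one for Eq.~(\ref{top}).

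\subsection{Global Stability}\label{Sec:stab}

A solitonic vortex can lower its energy by moving toward the surface, so its stability has to come from conservation laws. For the logarithmic energy we prove the following statement, with no restriction on the size of the perturbation.

{\it Let $e_0,\ell_0,p_0$ belong to the rigid solution $(r_0,\theta)$. Any piecewise smooth connected line with both ends on the surface, with $\ell=\ell_0$ and with $p=p_0$ modulo $2\pi$, has $e\ge e_0$. Equality holds only for the rigid solution, up to translation along and rotation about the axis.}

The proof compares the line with a field of extremals, as in Weierstrass's method. Pointwise inequalities of a related kind were used in Ref.~\cite{Aftalion02} for the problem at fixed $\Omega$.

{\it Step 1: at fixed $\theta$, both $\ell$ and $p$ decrease with $r_0$.} Put $b=\sin\theta$ and $\sigma=\rho/\rho_0$. Equations (\ref{first}) and (\ref{wu}) give $(d\rho/ds)^2=4Q$, where
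\[
Q=(1-\sigma)\big[1+\sigma-\rho_0\sigma(1+b^2\sigma)\big].
\]
Since $Q>0$ for $\sigma<1$, each half of the line runs monotonically from $r_0$ to the surface, and
\begin{equation}
\ell=b\rho_0^3\int_0^1\frac{\sigma^3d\sigma}{\sqrt Q}.
\end{equation}
Because $Q$ decreases with $\rho_0$, $\ell$ increases strictly with $\rho_0$ when $\theta>0$. For $\theta=0$ it vanishes.

Similarly, $p=0$ for $\theta=\pi/2$. Otherwise, let $\alpha$ be the angle between the azimuthal direction and the projection of the line on the radial plane. By Eq.~(\ref{first}),
\[
\cos\alpha=\frac{u\rho}{r\sqrt{1-w^2\rho^2}},\qquad d\varphi=\cot\alpha\,|d\ln r| .
\]
Differentiating the first relation gives $\tan\alpha\,d\alpha=(1+2T)\,d\ln r$, with $T=r^2/[\rho(1-w^2\rho^2)]$. Hence
\begin{equation}
p=2\int_0^{\pi/2}\frac{\rho_0^2\sigma^2}{1+2T}\,d\alpha .
\label{p}
\end{equation}
In particular $0\le p\le\pi$, and $p\to\pi$ as $r_0\to0$.

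In terms of $A=r^2/r_0^2=(1-\rho_0\sigma)/(1-\rho_0)$, we have
\begin{align}
\sec^2\alpha&=\frac{A\,(1-b^2\sigma^2)}{(1-b^2)\sigma^2},\label{sec}\\
T&=\frac{A}{A-1}\cdot\frac{1-\sigma}{1-b\sigma}\cdot\frac{1}{\sigma(1+b\sigma)}.\label{T}
\end{align}
The right side of Eq.~(\ref{sec}) increases with $\rho_0$ and decreases with $\sigma$. At fixed $\alpha$, therefore, $\sigma$ increases with $\rho_0$. Solving Eq.~(\ref{sec}) for $A$ shows that $A$ then increases too. All three factors in Eq.~(\ref{T}) decrease, so the integrand of Eq.~(\ref{p}) increases strictly with $\rho_0$.

{\it Step 2: a lower bound for any line.} Let $r_1$ be the smallest distance of the competing line from the axis. Take $u_1$ and $w_1$ from Eq.~(\ref{wu}) at $(r_1,\theta)$. For $r\ge r_1$, define the unit vector with radial, azimuthal and axial components
\[
\mathbf t_1=\Big(t_r,\frac{u_1\rho}{r},w_1\rho\Big),\quad t_r=\sqrt{1-w_1^2\rho^2-\frac{u_1^2\rho^2}{r^2}} .
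\]
Along the line, put $\mathbf t=(|dr/ds|,\pm r\,d\varphi/ds,dx/ds)$, where the sign is that of $p$. Multiplying $1=\mathbf t\cdot\mathbf t_1+\frac12|\mathbf t-\mathbf t_1|^2$ by $\rho\,ds$ and integrating gives
\begin{equation}
e=\int\rho\,t_r|dr|+u_1|p|+w_1\ell+\frac12\int\rho\,|\mathbf t-\mathbf t_1|^2ds .
\label{cal}
\end{equation}
The line crosses every radius in $(r_1,1)$ at least twice. Also $|p|\ge p_0$, because $0\le p_0\le\pi$. (If $r_1=0$, then $u_1=0$ and $p$ does not enter.) Therefore
\begin{align}
e&\ge G(r_1)+\frac12\int\rho\,|\mathbf t-\mathbf t_1|^2ds,\label{bound}\\
G(r_1)&=2\int_{r_1}^1\rho\,t_r\,dr+u_1p_0+w_1\ell_0 .\nonumber
\end{align}
Applying Eq.~(\ref{cal}) to the rigid solution itself shows that $G(r_0)=e_0$.

{\it Step 3: the bound is smallest at $r_1=r_0$.} The function $G$ is continuous on $[0,1)$. For $r_1>0$, $t_r$ vanishes at the lower limit, and differentiation gives
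\begin{equation}
\frac{dG}{dr_1}=\frac{du_1}{dr_1}(p_0-p_1)+\frac{dw_1}{dr_1}(\ell_0-\ell_1),
\end{equation}
where $p_1$ and $\ell_1$ belong to the solution $(r_1,\theta)$. By Eq.~(\ref{wu}), $u_1$ increases strictly unless $\theta=\pi/2$, and $w_1$ increases strictly unless $\theta=0$. By Step 1, $dG/dr_1$ therefore has the sign of $r_1-r_0$. Thus $e\ge G(r_1)\ge e_0$.

Equality requires $r_1=r_0$, $\mathbf t=\mathbf t_1$, and no additional radial crossings. The part of the line at $r>r_0$ then consists of the two halves of the rigid solution, with the handedness fixed by $p$. These already have energy $e_0$, so no length is left at $r=r_0$. This completes the proof.

Since $e$, $\ell$ and $p$ are conserved, Eq.~(\ref{bound}) also gives nonlinear stability. For as long as the vortex remains a single line, the initial excess $e-e_0$ bounds both $G(r_1)-G(r_0)$ and the weighted mean-square deviation of its tangent. The result covers centered, off-center and U vortices alike. It extends to $n=\rho^\gamma$, and so to the unitary Fermi gas: the weights in Eq.~(\ref{elp}) become $\rho^\gamma$ and $\rho^{\gamma+1}$, while Eq.~(\ref{first}) and the monotonicity arguments are unchanged.

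\subsection{Axial Confinement and Radial Asymmetry}\label{Sec:traps}

We now perturb the trap, working at logarithmic order and to lowest order in each perturbation.

Take first $\kappa=\omega_x/\omega_\perp\ll1$. A vortex at axial position $X$ adiabatically follows the rigid solutions of a cylinder whose peak density and squared radius are both $\beta=1-\kappa^2X^2$. The conserved quantities are $\beta^{3/2}e$ and $\beta^{5/2}\ell$.

We need $p$ at small $u$. Let $F(r)=\rho^3/\sqrt{1-w^2\rho^2}$, so that $r_0\simeq uF(0)$, and choose $r_0\ll r_*\ll1$. The part of the line inside $r_*$ is straight and contributes $\pi-2uF(0)/r_*$ to $p$. The rest contributes $2u\int_{r_*}^1F\,dr/r^2$. An integration by parts gives $p=\pi-4I_2u$, with
\begin{equation}
I_2=\int_0^1\frac{\rho^2(3-2w^2\rho^2)}{(1-w^2\rho^2)^{3/2}}\,dr>0 .
\end{equation}
Within the family, $de=w\,d\ell+u\,dp$. At fixed $\beta^{5/2}\ell$, therefore,
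\begin{equation}
\delta(\beta^{3/2}e)=-2I_1\kappa^2X^2-2I_2u^2,
\end{equation}
where
\begin{equation}
I_1=\frac{3e-5w\ell}{4}=\int_0^1\frac{1-2w^2\rho^2}{\sqrt{1-w^2\rho^2}}\,dr .
\end{equation}
The last equality follows by integrating the derivative of $r\rho\sqrt{1-w^2\rho^2}$ from 0 to 1. Since $u=\dot X/2\Lambda$, energy conservation gives the frequency of small orbits,
\begin{equation}
\frac{\omega_{\rm orb}^2}{\omega_x^2}=\Big(\frac{\Lambda}{\tilde\mu}\Big)^2\,\frac{I_1}{I_2}.
\label{orb}
\end{equation}

At zero tilt $\sqrt{I_1/I_2}=\sqrt{10}/4$. This replaces the coefficient $3/4$ obtained when the orbiting line is assumed to stay straight \cite{Ku14,Gomez23}. Tilting slows the orbit. In the expansion $I_1=1-\frac45w^2-\frac{16}{63}w^4-\dots$ every term after the first is negative, and $I_1\to-\infty$ as $w\to1$. There is thus exactly one zero, at $w^2\simeq0.80$, or
\begin{equation}
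\theta_*\simeq63^\circ .
\end{equation}
Beyond this angle $\omega_{\rm orb}$ is imaginary and the vortex drifts away from the trap center. The growth rate vanishes with $\omega_x$, consistent with Sec.~\ref{Sec:stab}.

Next, squash the cylinder so that $\omega_{z,y}^2=\omega_\perp^2(1\pm\epsilon)$ with $0<\epsilon\ll1$. Consider a centered vortex with tilt $\theta=O(\sqrt\epsilon)$, lying at azimuth $\phi$ from the tight axis. The slow variables are the conjugate pair $\phi$ and $L$. The other inversion-symmetric deformations have finite stiffness and change the energy only at $O(\epsilon^2)$. From Eq.~(\ref{shape}), $\ell=\frac{32}{35}\theta$ and $e=\frac43+\frac{16}{35}\theta^2$. The density changes by $-\epsilon r^2\cos2\phi$ along the line, which adds $-\frac23\epsilon\cos2\phi$ to $e$. The motion is that of a pendulum,
\begin{equation}
\dot\phi=2\Lambda\theta,\qquad\theta^2+\theta_c^2\sin^2\phi=\theta_0^2,
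\end{equation}
where $\theta_0$ is the tilt as the vortex passes the tight axis and
\begin{equation}
\theta_c=\sqrt{35\epsilon/12}.
\end{equation}

For $\theta_0>\theta_c$ the vortex precesses about the long axis. Its mean frequency is $\pi\Lambda\theta_0/\mathsf K(\theta_c/\theta_0)$, where $\mathsf K$ is the complete elliptic integral of the first kind as a function of the modulus. For $\theta_0<\theta_c$, both $\phi$ and $\theta$ oscillate about zero, so the direction of the core circles the tight axis. At small amplitude it does so with frequency $2\Lambda\theta_c$.

The change of precession axis is therefore the crossing of a separatrix, on which the period diverges logarithmically. It is the elongated-trap counterpart of the behavior known for straight vortices in nearly spherical and in Gaussian condensates \cite{Svidzinsky00,Haljan01,Ruban16c}. A 1\% difference between the radial frequencies already gives $\theta_c=0.17$.

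\section{Conclusions}\label{Sec:conc}

The phase of a planar vortex is known exactly on its own plane. We used this to obtain its nonlocal energy in a TF cylinder, and the precession frequency beyond logarithmic accuracy at arbitrary tilt. The result has no fitted parameters, reproduces the critical frequency of an axial vortex, and accounts for the nearly linear dependence on tilt found in earlier simulations. At logarithmic order we proved that all rigid surface-to-surface lines are global constrained energy minima, and we located the limits set by axial confinement and radial asymmetry.

Equation (\ref{main}) is an asymptotic result, and an 11\% difference from the simulation at $\tilde\mu=9.72$ remains. Simulations at several larger chemical potentials could isolate $C(\theta)$ from the higher corrections. It would also be interesting to extend Eq.~(\ref{E}) to nonplanar lines, which would give the orbital frequency and the two thresholds to the same accuracy as the precession.

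\end{document}
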